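\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\tG}{\tilde G}\newcommand{\fA}{\mathfrak A}\newcommand{\fS}{\mathfrak S}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\NS}{NS}\DeclareMathOperator{\rk}{rank}
\newenvironment{stm}[1]{\par\medskip\noindent\textbf{#1.}\itshape}{\par\medskip}
\newcommand{\para}[1]{\par\medskip\noindent\textbf{#1.}}

\title[The simple group of order 168 in arbitrary characteristic]{The Simple Group of Order 168 and K3 Surfaces in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of any characteristic, we classify the pairs consisting of a K3 surface and a maximal finite group of its automorphisms which properly contains $L_2(7)$.
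\end{abstract}
\maketitle

\section*{Introduction}

Let $G=L_2(7)=PSL(2,\F_7)$ be the simple group of order $168$. It acts on the complex projective plane, preserving Klein's quartic curve and its Hessian. Hence $G\times\mu_4$ and $G\times\mu_2$ act, respectively, on the K3 surfaces
\begin{align*}
X_{168}&=\{x_0^4+x_1x_2^3+x_2x_3^3+x_3x_1^3=0\},\\
X'_{168}&=\{y^2=5x_1^2x_2^2x_3^2-x_1^5x_2-x_2^5x_3-x_3^5x_1\}.
\end{align*}
The first example is Mukai's [Mu]. Oguiso and Zhang [OZ] proved that if a finite group $\tG\supset G$ acts faithfully on a complex K3 surface, then $G$ is normal and $\tG/G$ is cyclic of order $1$, $2$ or $4$. (Order $3$ is removed in their note added in proof.) They also proved that order $4$ occurs only for $(X_{168},G\times\mu_4)$. Frantzen and Huckleberry [FH] studied the actions of $G\times\mu_2$. Brandhorst and Hashimoto [BH] finished the complex case by showing that there are exactly six maximal actions with $\tG\neq G$.

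In characteristic $p>0$ three things change. The group $G$ need not be normal in $\tG$, its invariant lattice can be indefinite, and its action is wild for $p=2,3,7$. Symplectic actions were studied by Dolgachev and Keum [DKe] and by Kondo [Ko]. The abstract symplectic groups were determined by Ohashi and Sch\"utt [OS] in the tame case and on the superspecial surface (the supersingular K3 surface of Artin invariant $1$), and by Wang and Zheng [WZ] for $p=7$. On the superspecial surface, Friesen [Fr] found the possible non-symplectic indices when the symplectic part is one of the maximal groups of [OS], or one of Mukai's maximal groups acting tamely. These results concern groups and indices. Our aim is to classify the actions themselves, with no assumption on the characteristic, on the surface, or on the symplectic part.

Throughout, $k$ is an algebraically closed field of characteristic $p\ge0$. A \emph{pair} $(X,\tG)$ is a K3 surface $X$ over $k$ with a finite subgroup $\tG\subset\Aut(X)$ which properly contains a copy of $G$. (There are infinitely many complex actions with $\tG=G$ [OZ].) An isomorphism of pairs is an isomorphism of surfaces carrying one group onto the other. A pair is \emph{maximal} if $\tG$ is a maximal finite subgroup. Every pair is contained in a maximal one, since $\Aut(X)$ acts on $\NS(X)$ with finite kernel. The \emph{index} $I$ is the order of the image of $\tG$ in $GL(H^0(X,\Omega^2_X))$. If $\NS(X)^{\tG}=\Z h$, we call $d=h^2$ the \emph{degree}. We write $[a,b,c]$ for the lattice with Gram matrix $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$, and we name groups as in [ATLAS].

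\begin{stm}{Main Theorem}
Up to isomorphism, the maximal pairs in characteristic $p$ are exactly the following. In {\rm(1)--(3)}, each entry gives exactly one pair for each indicated $p$.

{\rm(1)} The six complex pairs, with transcendental lattice $T$, and their reductions modulo $p$:
\[
\begin{array}{c|c|c|c|l}
\tG&I&d&T&\\\hline
G\times\mu_4&4&4&[14,0,14]&p\ne2,3,7\\
G\times\mu_2&2&2&[14,0,28]&p\ne2,5,7\\
PGL_2(7)&2&14&[2,0,28]&p\ne2,7\\
PGL_2(7)&2&14&[4,0,14]&p\ne2,7\\
PGL_2(7)&2&28&[4,2,8]&p\ne2,3,7\\
PGL_2(7)&2&28&[2,1,4]&p\ne7\quad(I=1\text{ if }p=2)
\end{array}
\]

{\rm(2)} For $p\ge13$, on the superspecial surface and with $I=1$:
\[
L_3(4)\ \text{ if }\Big(\frac{21}p\Big)=-1,\qquad \fA_7\ \text{ if }\Big(\frac{105}p\Big)=-1,\qquad 2^3{:}G\ \text{ if }\Big(\frac7p\Big)=-1.
\]

{\rm(3)} For $0<p\le11$, on the superspecial surface (a dash means that $\NS(X)^{\tG}$ has rank $2$):
\[
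\begin{array}[t]{c|c|c|c}
p&\tG&I&d\\\hline
2&PGL_3(4).2&3&14\\
3&PGU_4(3)&4&4\\
3&L_3(4).2_3&2&28\\
3&\fS_7&2&70\\
5&2\times PGU_3(5)&6&2\\
5&\fA_8&1&60\\
5&\fS_7&2&42\\
11&M_{22}&1&44
\end{array}
\qquad\quad
\begin{array}[t]{c|c|c|c}
p&\tG&I&d\\\hline
7&L_3(4).2_2&1&84\\
7&2^4{:}\fA_7&1&56\\
7&L_3(4).2_3&2&12\\
7&\fS_7&2&6\\
7&(2\times G).8&8&-\\
7&2\times PGL_2(7)&2&28\\
7&PGL_2(7)&2&-
\end{array}
\]

{\rm(4)} For $p=7$, a family with $\tG=2\times G$ and $I=1$, parametrized bijectively by a projective line with four points removed. One member is superspecial. The others have Artin invariant $2$, and every K3 surface of Artin invariant $2$ occurs.
\end{stm}

In particular, the theorem of Oguiso and Zhang takes the following form.

\begin{stm}{Corollary}
Let $X$ be a K3 surface over $k$ and let $G\subset\tG\subset\Aut(X)$ with $\tG$ finite.
\begin{enumerate}
\item The possible values of $I$ are $1,2,4$ if $p\ne2,5,7$. They are $1,3$ if $p=2$; $1,2,3,4,6$ if $p=5$; and $1,2,4,8$ if $p=7$.
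\item Suppose that $4\mid I$. If $p\ne3,7$, then $(X,\tG)\simeq(X_{168},G\times\mu_4)$. If $p=3$, then $\tG$ lies in $PGU_4(3)$ acting on the Fermat quartic. If $p=7$, then $\tG$ lies in $(2\times G).8$ acting on $y^2=x^3+(t^7-t)x$.
\item The theorem of {\rm[OZ]}, including the normality of $G$, holds over $k$ if and only if $p=0$, or $p\ge13$ and $3,5,7$ are squares modulo $p$.
\end{enumerate}
\end{stm}

Several of the actions in the list are known. The groups in (2) and (4), and the seven entries of (3) whose symplectic part is one of the maximal groups of [OS], appear in [DKo], [DKe], [Ko], [OS], [WZ], [Fr]. What we add is the completeness of the list, the number of actions, and the extensions of non-maximal symplectic groups in small characteristic.

As in [OZ], we use Kondo's idea of embedding the coinvariant lattice into a unimodular lattice of rank $24$. Following [OS] and [WZ], we take the Leech lattice. This leaves twelve coinvariant lattices, and the main work is to determine their orthogonal complements and the finite symmetries of these. The pairs in (1) are treated by lifting to characteristic zero. The classifications which we quote from [HM] and [BH] were obtained with a computer; no further machine computation is used.

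\section{The Leech Lattice and Supersingular K3 Surfaces}

This section collects the known results which we need.

\para{(1.1)} Lattices are even, and a \emph{root} is a vector of norm $-2$. For a lattice $M$ and a prime $\ell$, put $M_\ell=M\otimes\Z_\ell$. Let $D(M)=M^*/M$ be the discriminant group, with its quadratic form $q$, and let $D_\ell(M)$ be its $\ell$-part. Let $O_0(M)$ be the kernel of $O(M)\to O(D(M))$. If $M$ is hyperbolic, $O^+(M)$ is the stabilizer of a positive cone. For $\Gamma\subset O(M)$, we denote by $M^\Gamma$ the invariant lattice and by $M_\Gamma$ its orthogonal complement. We put $U=[0,1,0]$ and $V=[2,1,2]$, and $M(n)$ is $M$ with the form multiplied by $n$. We use the gluing theory of [Ni] and the genus symbols of [CS, Chapter 15].

\para{(1.2)} In characteristic $p>0$, a K3 surface either has finite height or is supersingular, that is, of Picard number $22$ (see [OS, Section 3] for references). Let $X$ be supersingular and $S=\NS(X)$.

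(a) The lattice $S$ has signature $(1,21)$, and $D(S)$ is the non-split quadratic space of dimension $2\sigma$ over $\F_p$, where $\sigma$ is the Artin invariant. (For $p=2$, the form $q$ is integer valued.) These data determine $S$ [RS]. The space $S\otimes\Q_\ell$ is split exactly when $\ell\ne p$. If $\sigma=1$, then $D(S)$ is anisotropic.

(b) The group $\Aut(X)$ acts faithfully on $S$ [RS]. An automorphism acts diagonalizably on $D(S)\otimes k$, and its eigenvalues are Frobenius conjugates of its eigenvalue on $H^2(X,\mathcal O_X)$ ([Ny]; see the proof of [OS, Theorem 3.1], which covers $p=2$). Therefore \emph{a symplectic automorphism is trivial on $D(S)$, and an automorphism which fixes a non-zero element of $D(S)$ is symplectic.}

(c) Suppose that $\sigma=1$ or $(p,\sigma)=(7,2)$. A \emph{period} is a maximal totally isotropic subspace of $D(S)\otimes k$ containing no non-zero element of $D(S)$. The Torelli theorem attaches a period to $X$. It states that every period occurs, and that an isometry of N\'eron--Severi lattices comes from an isomorphism if and only if it preserves the periods and the ample cones. This is due to Ogus [Og1, Og2] for odd $p$; for $p=3$ see also [KS], [BL]. For $p=2$ it follows from the uniqueness of the superspecial surface and the computation of its automorphism group in [DKo]. If $\sigma=1$, there are two periods. They are preserved by the $p+1$ rotations of $D(S)$ and interchanged by its reflections.

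\begin{stm}{Lemma (1.3)}
In the cases of {\rm(1.2)(c)}, surfaces with a finite group of automorphisms correspond bijectively, up to isomorphism, to triples consisting of $S$, a period, and a finite group $\Delta\subset O(S)$ preserving the period, such that $S_\Delta$ is negative definite and has no roots.
\end{stm}

\begin{proof}
The condition on $S_\Delta$ means that $\Delta$ preserves a Weyl chamber. The group generated by $-1$ and the reflections in roots preserves the period and acts simply transitively on the chambers. An element of this group which carries one $\Delta$-stable chamber to another therefore commutes with $\Delta$.
\end{proof}

Let $K$ be a negative definite lattice without roots, in which $O_0(K)$ fixes no non-zero vector. Suppose that $D(K)$ can be generated by $24-\rk K$ elements. Then $K$ embeds primitively into the Leech lattice ([GHV], completed in [MaMu] and [Zh, Lemma 1.1]). Hence $K$ is one of the coinvariant lattices classified by H\"ohn and Mason. We need the following part of their table.

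\begin{stm}{Theorem (1.4) {\rm[HM, Table 1]}}
Let $K$ be as above.
\begin{enumerate}
\item If $\rk K\le18$ and $7$ divides $|O_0(K)|$, then $\rk K=18$ and $\det K=7^3$.
\item If $\rk K\le21$ and $G\subset O_0(K)$, then either $\rk K=21$ and $D_2(K)$ is non-cyclic of order at least $16$, or $K$ is one of the twelve lattices below. For these twelve, $O(K)\to O(D(K))$ is surjective.
\end{enumerate}
\[
\begin{array}[t]{c|c|c}
\rk&O_0(K)&D(K)\\\hline
19&G&4_1^{+1}7^{+2}\\
20&2\times G&2_{\rm II}^{+2}7^{+2}\\
20&2^3{:}G&4_2^{+2}7^{+1}\\
20&\fA_7&3^{+1}5^{+1}7^{+1}\\
20&L_3(4)&2_{\rm II}^{-2}3^{-1}7^{-1}
\end{array}
\qquad
\begin{array}[t]{c|c|c}
\rk&O_0(K)&D(K)\text{ as a group}\\\hline
21&L_3(4).2_1&(\Z/2)^3\times\Z/7\\
21&U_4(3)&\Z/4\times(\Z/3)^2\\
21&U_3(5)&\Z/2\times(\Z/5)^2\\
21&\fA_8&\Z/60\\
21&L_3(4).2_2&\Z/84\\
21&2^4{:}\fA_7&\Z/56\\
21&M_{22}&\Z/44
\end{array}
\]
\end{stm}

\para{(1.5)} Except for the first three on the right, these groups are subgroups of $M_{23}$, acting by permutation of the $24$ coordinates. The number of orbits of a subgroup of $M_{23}$ depends only on its isomorphism type. So in each of the inclusions
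\[
L_3(4),\ \fA_7,\ 2^3{:}G\subset M_{22},\qquad 2^3{:}G\subset\fA_8,\ 2^4{:}\fA_7,\qquad 2\times G\subset 2^4{:}\fA_7,\ L_3(4).2_2,
\]
the smaller group has coinvariant lattice of rank $20$. The same holds for $L_3(4)\subset L_3(4).2_1$, for $L_3(4)\subset U_4(3)$, and for $\fA_7\subset U_3(5)$. Indeed, the only non-trivial irreducible character of $L_3(4)$ of degree at most $21$ has degree $20$, and the character of degree $21$ of $U_3(5)$ occurs in the permutation character on the cosets of $\fA_7$ [ATLAS].

\para{(1.6)} Over $\mathbb C$, a K3 surface with an action of $G$ has Picard number $20$ [OZ]. By [BH], the lattice $H^2(X,\Z)^G$ is either $[2,1,4]\oplus\langle28\rangle$, or the overlattice of $\langle4\rangle\oplus\langle14\rangle\oplus\langle14\rangle$ obtained by adding half the sum of the three generators. The maximal pairs correspond to the conjugacy classes of maximal cyclic subgroups in the special orthogonal groups of these two lattices, which are dihedral of orders $4$ and $8$. The axis of rotation is $\Z h$, and its complement is $T$. This gives the six pairs of the Main Theorem (1), the first two being $X_{168}$ and $X'_{168}$. They are defined over $\overline\Q$, and the list is valid over any algebraically closed field of characteristic $0$.

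\section{Proof of the Main Theorem}

By (1.6) we may assume that $p>0$. Let $W$ be the ring of Witt vectors of $k$, and fix an embedding of $\overline\Q$ into an algebraic closure of its field of fractions. We call a pair \emph{classical} if $\NS(X)$ has a primitive $\tG$-stable sublattice $P$ of rank $20$ which contains an ample class and has determinant prime to $p$.

\begin{stm}{Claim (2.1)}
\begin{enumerate}
\item A classical pair has a canonical lift to $W$, and $P$ is the N\'eron--Severi lattice of the geometric generic fibre. This fibre, with its group, determines the pair. It is maximal if the pair is maximal.
\item Every pair on a surface of finite height is classical.
\end{enumerate}
\end{stm}

\begin{proof}
(1) The map $c_1:P\otimes k\to H^1(X,\Omega^1_X)$ respects the pairings, so it is bijective. In the deformation space $\operatorname{Spf}W[[t_1,\dots,t_{20}]]$ of $X$, a line bundle extends over the zero locus of one equation, whose linear part modulo $p$ is the cup product with $c_1$ [De]. So the locus where $P$ extends is $\operatorname{Spf}W$. It is stable under $\tG$, and the corresponding lift is projective.

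By (1.6) the invariants of $\tG$ in $H^2$ are spanned by one class $h$, and $P\otimes\Q$ is spanned by $h$ and $\NS(X)_G$. Thus $P$ is unique. By [MM], isomorphisms of generic fibres which preserve $h$ extend to the special fibres. Moreover, the groups in (1.6) act faithfully on $P$, because $7\mid\det P$ and $I\mid4$. This proves the last two assertions.

(2) For finite height, $c_1:\NS(X)\otimes k\to H^1(X,\Omega_X^1)$ is injective. Indeed, $\NS(X)/p$ injects into de Rham cohomology [De]. Its image lies in the reduction of the slope one summand of crystalline cohomology and is fixed by the divided Frobenius. Hence $\NS(X)\otimes k$ injects into this reduction, which meets $H^0(X,\Omega^2_X)$ trivially. It follows that the locus where $\NS(X)$ extends is formally smooth over $W$ (cf. [LiMa, Section 4]).

Let $g\in G$ have prime order different from $p$. Then $g$ fixes a $W$-point of this locus. We obtain a K3 surface $Y$ in characteristic $0$, with $\NS(Y)=\NS(X)$, on which $g$ acts symplectically. So $g$ is non-trivial on $\NS(X)$ and trivial on its discriminant group. Since $G$ is simple, it embeds into $O_0(\NS(Y))$. It fixes an ample class, so it acts on $Y$ by the complex Torelli theorem. Therefore $\rk\NS(X)=20$. Now $c_1$ is bijective, and Serre duality gives $p\nmid\det\NS(X)$.
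\end{proof}

The next lemma is used for the existence statements.

\begin{stm}{Lemma (2.2)}
Let $S$ be as in {\rm(1.2)}, with $p$ odd and $\sigma=1$. Let $\Gamma\subset O(S)$ be finite, with $S_\Gamma$ negative definite and without roots. Let $Q\subset S^\Gamma$ be a primitive negative definite sublattice contained in $pS^*$. Then the primitive closure of $S_\Gamma\oplus Q$ has no roots.
\end{stm}

\begin{proof}
The map $x\mapsto x/p$ embeds $Q/pQ$ into the anisotropic space $D(S)$, so $pQ_p^*=Q_p$. The projection $m$ of an element of $S$ to $Q\otimes\Q$ lies in $pQ^*$. Hence $m^2\in p\Z_p$.

Suppose that the primitive closure has roots. None is orthogonal to $Q$, so a general vector of $Q$ defines a $\Gamma$-stable system of simple roots. Let $r$ be a simple root, $n$ the length of its orbit, and $s$ the sum of that orbit. The projection of $r$ is $m=s/n$. Distinct simple roots have non-negative product, so $0>m^2=(s,r)/n\ge-2/n$. Thus $m^2$ is $-1/n$ or $-2/n$, and neither lies in $p\Z_p$.
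\end{proof}

\begin{stm}{Claim (2.3)}
A pair $(Y,\tG)$ of {\rm(1.6)} is the lift of a classical pair if and only if $p\nmid\det T$.
\end{stm}

\begin{proof}
The condition is necessary by (2.1). Assume it, so that $p\ne7$, and put $P=\NS(Y)$. The surface $X_{168}$ is smooth for $p\ne2,7$, so we consider the other five pairs.

If $p=2$, then $\det T=7$. So $Y$ is the elliptic modular surface for $\Gamma_1(7)$, which has a smooth projective model over $\Z[1/7]$. Its reduction $X$ is not supersingular. For otherwise $(P^\perp)_2\simeq V(2)$, of determinant $12$, whereas $\det P^\perp$ is $7$ times a square, and $21$ is not a square in $\Q_2$. Hence $\NS(X)=P$ and the ample cones agree. By [MM], the group $\tG$ acts on $X$.

Let $p$ be odd. By [SI] and [In], $Y$ has an equation
\[
y^2=x^3-3\alpha x-2\beta+t+t^{-1},\qquad \alpha^3=J_1J_2,\quad\beta^2=(1-J_1)(1-J_2).
\]
Here $j_i=1728J_i$ are the invariants of two elliptic curves with complex multiplication by $\Q(\sqrt{-\det T})$. The coefficients are integral at $p$ if $p\ge5$. They are also integral if $p=3$ and $\det T=7$ or $28$, since then $j_i\in\{-15^3,255^3\}$.

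If $p=3$ and $\det T=56$ or $392$, then $3$ splits in the quadratic field, so the $j_i$ are units and $v_3(\alpha)=-2$. Translation of $x$ by $\pm\sqrt\alpha$ turns the cubic into $x^3\pm3\sqrt\alpha\,x^2+b_\pm$, where $b_\pm=-2\beta\mp2\alpha^{3/2}$. We have $v_3(b_+-b_-)=-3$ and $v_3(b_+b_-)=v_3(1-J_1-J_2)\ge-3$. So one of $b_\pm$ is integral.

In all cases we obtain a model $y^2=f(x)+t+t^{-1}$ with $f$ monic and integral. The reduction of its Weierstrass model has singularities of type $E_8$ over $t=0,\infty$, and at worst of type $A$ over $t=\pm1$. After a finite extension of $W$ there is a simultaneous resolution [Ar]. After flops, $h$ is nef on its special fibre $X$ [LM, Section 4]. The cokernel of $P\to\NS(X)$ has no torsion prime to $p$, and $p\nmid\det P$, so $P$ is primitive.

If $X$ has finite height, then $\NS(X)=P$ and $h^\perp$ has no roots. If $X$ is supersingular, then $Q=P^\perp$ has rank $2$ and $D_p(Q)=D(S)$. So $\sigma=1$ and $Q\subset pS^*$. The action of $G$ on $P_G$ extends to $S$ by the identity on the complement, and (2.2) shows again that $h^\perp$ has no roots. Thus $h$ is ample on $X$, and $\tG$ acts on $X$ by [MM].
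\end{proof}

From now on $X$ is supersingular. For a finite symplectic group $\Gamma\supset G$ we put
\[
K=S_\Gamma,\qquad B=S^\Gamma,\qquad n=\rk K.
\]

\begin{stm}{Key Lemma}
The lattice $K$ is one of the twelve lattices of {\rm(1.4)}, and one of the following holds.
\begin{enumerate}
\item[(A)] $\sigma=1$ and $S_p=K_p\oplus B_p$. If $p=2$, then $O_0(K)=L_3(4)$.
\item[(B)] $p=7$, $\sigma=2$ and $S_7=K_7\oplus B_7$.
\item[(C)] $p=7$, $\sigma=1$, and $S_7/(K_7\oplus B_7)$ is generated by an element $z+w$ with $0\ne z\in D_7(K)$ and $0\ne w\in D_7(B)$.
\item[(D)] $p=2$, $\sigma=1$, and $n=19$ or $21$. If $n=19$, then $S^*\cap(K\otimes\Q)$ has image of order $2$ in $D(S)$.
\end{enumerate}
In {\rm(B)} and {\rm(C)}, the group $O_0(K)$ is $G$ or $2\times G$, and $D_7(B)$ is a hyperbolic plane over $\F_7$.
\end{stm}

\begin{proof}
The first step follows the argument given for $p=7$ in [WZ]. The lattice $K$ is orthogonal to an ample class, so it is negative definite and has no roots. The map $S^*\to K^*$ is onto and $\Gamma$ is trivial on $D(S)$, so $\Gamma\subset O_0(K)$. The same applies to subgroups of $\Gamma$.

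Let $g\in\Gamma$ have order $7$, and let $\Omega=S_{\langle g\rangle}$, of rank $6m\le18$. Then $D(\Omega)$ is a quotient of $\Omega^*/(g-1)\Omega^*\simeq\F_7^m$. By (1.4)(1), $m=3$ and $\det\Omega=7^3$. So $g$ has trace $1$ on $S$. Since $\varphi(49)>22$ and $(22+48)/49\notin\Z$, there is no subgroup of order $49$ in $\Gamma$.

Now $D(K)$ is a quotient of the Tate cohomology group $\hat H^{-1}(\Gamma,K^*)$. The $7$-part of this group embeds into $\hat H^{-1}(\langle g\rangle,K^*)$, which is a quotient of $\F_7^3$. For $\ell\ne7$, the lattice $K_\ell$ contains the unimodular lattice $\Omega_\ell$ with corank at most $3$. So $D(K)$ is generated by three elements, and (1.4)(2) applies.

\smallskip
Suppose that $p=2$. Write $S_2=\Omega_2\oplus S'$ and $K_2=\Omega_2\oplus K'$. The lattice $S'$ has rank $4$, and its determinant is a square because $-7$ is a square in $\Q_2$. As $D(S')$ is non-split, we get $\sigma=1$ and $S'\simeq V\oplus V(2)$. So a primitive vector $x\in S'$ satisfies
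\[
x^2\in2\Z_2^\times\ \text{ and }\ x\notin2S'^*,\qquad\text{or}\qquad x^2\in4\Z_2^\times\ \text{ and }\ x\in2S'^*=2V\oplus V(2).\tag{$*$}
\]
If $n=21$, apply $(*)$ to a generator of $B$. We get $|D_2(K)|=8$ or $4$ respectively, so $K$ is one of the twelve. If $n=19$, apply $(*)$ to a generator of $K'$. As $D_2(K)\simeq\Z/4$, we get (D).

Let $n=20$. Since $B_2$ is anisotropic, $\det K$ is not a square in $\Q_2$, and this excludes $\fA_7$. In the other three cases all norms in $K'$ are divisible by $4$. So $K'\subset2V\oplus V(2)$, and $K'$ projects onto the second summand. Hence $K'\simeq V(2)$, and $K'$ is an orthogonal summand of $S'$. This is (A).

\smallskip
Suppose that $p$ is odd. If $n=21$, then $D_2(K)\simeq D_2(B)$ is cyclic, so again $K$ is one of the twelve. Write $K_p=E\oplus K'$ and $S_p=E\oplus S'$, where $E$ and $K'(1/p)$ are unimodular and $l=\rk K'\le2$. The quotient of $S'/pS'$ by its radical is a non-degenerate quadratic space of dimension
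\[
e=22-n+l-2\sigma,
\]
and the image of $K'$ in it is totally isotropic. If this image is zero, then $K'\subset pS'^*$, and $K'$ is an orthogonal summand. This happens whenever $l=0$ or $e\le1$. So we are in case (A), unless $l=2$ and $n\le20$.

In that remaining case $p=7$, the group $O_0(K)$ is $G$ or $2\times G$, the plane $D_7(K)$ is anisotropic, and $\sigma\le2$. If the image of $K'$ is zero, we get (A) or (B). Otherwise $\sigma=1$, and the image is a line because $e\le3$. Write $K'=\Z_7x\oplus\Z_7y$ orthogonally, with $x\in7S'^*$. Then $x$ splits off, and $y$ lies in a unimodular plane of $x^\perp$, where its complement is $\langle-y^2\rangle$. The rest of $S'$ has the discriminant form of $\langle y^2\rangle$, because $D(S)\simeq D_7(K)$. Hence $D_7(B)$ is hyperbolic, and we get (C).
\end{proof}

\para{(2.4)} The Torelli theorem (1.2)(c) now applies. Let $(X,\tG)$ be maximal, with symplectic part $\Gamma$. Then $\tG=\Aut(X,h)$ for every $\tG$-invariant ample class $h$, and in particular $\Gamma=O_0(K)$. From now on we only consider groups with $\Gamma=O_0(K)$.

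In cases (A), (B), (C), the surjectivity in (1.4) has two consequences. First, all gluings of $K$ and $B$ away from $p$ are equivalent. Secondly, any $\phi\in O(B)$ and $\psi\in O(D_p(K))$ are induced by an isometry $(\phi,\psi)$ of $S$, which normalizes $\Gamma$ and is unique modulo $\Gamma$. In case (C) we must require here that the line spanned by $z+w$ be preserved.

By (1.3), in case (A) the lattices $K$ and $B$ determine $(X,\Gamma)$ as soon as some $(\phi,\psi)$ is a reflection on $D(S)$. This is so if $D_p(K)\ne0$.

\begin{stm}{Claim (2.5)}
There are exactly seven maximal pairs with $n=21$:
\[
\begin{array}{c|ccccccc}
\Gamma&L_3(4).2_1&U_4(3)&U_3(5)&\fA_8&L_3(4).2_2&2^4{:}\fA_7&M_{22}\\\hline
p&2&3&5&5&7&7&11\\
I&3&4&6&1&1&1&1\\
d&14&4&2&60&84&56&44
\end{array}
\]
In the last four cases the invariant class $h$ lies in $pS^*$.
\end{stm}

\begin{proof}
These groups act symplectically in the stated characteristics [OS, Theorem 1.2], and none of them contains another. So the seven lattices occur. Let $B=\Z h$. Since $h^2$ equals $|\det K|$ up to squares, $K$ determines $S\otimes\Q$. By (1.2)(a), it determines $p$.

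Let $p$ be odd. We are in case (A) with $D_p(K)\ne0$, so $(X,\Gamma)$ is unique, and so is $\Aut(X,h)$. If $|D_p(K)|=p$, then $h^2=|\det K|$ and $h/p$ is a non-zero invariant element of $D(S)$. So $I=1$. Otherwise $D(S)=D_p(K)$ and $h^2=|\det K|/p^2$. Every rotation $\psi$ then gives an automorphism $(1,\psi)$, so $I=p+1$.

Let $p=2$. By $(*)$ we have $(h,S)=\Z$ and $h^2=14$. The gluing amounts to a decomposition $D(K)=D(\langle-14\rangle)\oplus D(S)$. It is unique up to $O(D(K))$, and its stabilizer induces all of $O(D(S))$. So the pair is unique and $I=3$.
\end{proof}

The values of $I$ agree with [Fr]. By uniqueness, the first three pairs are the surface of [DKo] with $PGL_3(4).2$, the Fermat quartic with $PGU_4(3)$, and the double plane branched along the Fermat sextic with $2\times PGU_3(5)$.

\begin{stm}{Claim (2.6)}
The group $\Gamma=2\times G$ occurs only for $p=7$. The maximal pairs with $n=20$ and $\Gamma\ne2\times G$ are those of the Main Theorem {\rm(2)}, together with the five pairs of {\rm(3)} whose group is $\fS_7$ or $L_3(4).2_3$.
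\end{stm}

\begin{proof}
Leaving aside $2\times G$ for $p=7$, we are in case (A). Put $\delta=\det K$. If $p\nmid\delta$, then $B(1/p)$ has determinant $-\delta$ and is anisotropic modulo $p$. So $(\delta/p)=-1$, which excludes $\delta=196$. If $p\mid\delta$, then $\det B=-\delta$ for odd $p$, and $\det B=-21$ for $p=2$.

The form $D_\ell(B)$ is the negative of $D_\ell(K)$ for $\ell\ne p$, and $D_p(K)\oplus D_p(B)$ is an anisotropic plane. This determines the genus of $B$. Moreover, $B$ is a multiple of a primitive binary form of discriminant $21$, $28$ or $105$. The narrow class groups for these discriminants are $\Z/2$, $\Z/2$ and $(\Z/2)^2$. So $B$ is unique in its genus and $O^+(B)$ is infinite dihedral, with two conjugacy classes of reflections. By (2.4), $(X,\Gamma)$ is unique for each $p$. Any finite group normalizing $\Gamma$ acts on $B$ either trivially or through one reflection.

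\smallskip
\emph{Suppose that $p\nmid\delta$.} Then a finite group normalizing $\Gamma$ has a non-zero fixed vector in $D(S)\simeq B/pB$, so it is symplectic (cf. [Fr, Theorem 1.1]). For $p\ge13$, the group $\Gamma$ is therefore maximal by (2.5). It exists when $(\delta/p)=-1$ by [OS, Theorem 1.1], since none of the four groups with $n=20$ contains another. For $p\le11$, either $p=11$, or $p=5$ and $\Gamma=2^3{:}G$. By uniqueness and (1.5), $\Gamma$ then lies in $M_{22}$ or $\fA_8$.

\smallskip
\emph{Suppose that $p=2$,} so that $\Gamma=L_3(4)$, and let $\tG$ be maximal with symplectic part $\Gamma$. If $\tG$ induces a reflection $\phi$ on $B$, then $(\phi,1)$ is a symplectic automorphism outside $\Gamma$ which fixes the invariant ample class. If $\tG$ is trivial on $B$, then it fixes the ample class of the group $L_3(4).2_1\supset\Gamma$, which exists by uniqueness and (1.5). Both cases contradict (2.4).

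\smallskip
\emph{Suppose that $p$ is odd and divides $\delta$.} We describe a reflection by its primitive fixed vector $h$ and its primitive anti-invariant vector $v$. The conditions on $D(B)$ at $3,5,7$ give the following lattices. In the first five rows $B$ is spanned by $h$ and $(h+v)/2$, and in the last row by $h$ and $v$. The second class of reflections is given by $h'$ and $v'$.
\[
\begin{array}{c|c|c|c|c}
\Gamma&p&(h^2,v^2)&v'&(h'^2,v'^2)\\\hline
L_3(4)&3&(4,-84)&(3h+v)/2&(28,-12)\\
L_3(4)&7&(12,-28)&(h+v)/2&(84,-4)\\
\fA_7&3&(70,-6)&2h+7v&(30,-14)\\
\fA_7&5&(2,-210)&10h+v&(42,-10)\\
\fA_7&7&(6,-70)&10h+3v&(14,-30)\\
2^3{:}G&7&(28,-4)&h+3v&(56,-8)
\end{array}
\]
By (1.2)(b), a non-symplectic automorphism $(\phi,\psi)$ of finite order acts as $-1$ on both $D_p(K)$ and $D_p(B)$. So $\psi=-1$, and $\phi$ is a reflection in a vector whose norm is divisible by $p$. Conversely, such a vector lies in $pS^*$. By (2.2) and (1.3), each such class of reflections gives a pair $(X,\Gamma.2)$. It is unique, because $(1,-1)$ normalizes $\Gamma.2$ and interchanges the periods.

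In the last row there is no extension, and $\Gamma$ lies in $2^4{:}\fA_7$. The other rows give seven extensions. Those of degrees $4$ and $2$ lie in $PGU_4(3)$ and $2\times PGU_3(5)$. Indeed, by (1.5) the polarizations of these two groups lie in $B$, and they are the fixed vectors of reflections of $B$. The remaining five are maximal, because their values of $(p,d)$ do not occur in (2.5).

\smallskip
It remains to identify these five groups. Let $v$ now denote the vector of the reflection used. For odd $\ell$, the element $(\phi,-1)$ acts on $D_\ell(K)$ as $-1$ if $\ell\mid v^2$, and trivially otherwise.

For $\fA_7$, the orbit lengths $1,1,7,15$ show that $K\otimes\Q$ is a sum of absolutely irreducible modules of dimensions $6$ and $14$. An element $g$ of order $7$ has no fixed vector in the first. So an isometry centralizing $\fA_7$ is a scalar on $K^{\langle g\rangle}$, and has the same sign on $D_3(K)$ and $D_5(K)$. Since $v^2=-6$, $-10$ or $-70$, the extension is not $2\times\fA_7$. Hence it is $\fS_7$.

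For $L_3(4)$, the module $K\otimes\Q$ is absolutely irreducible, so $O(D(K))/\{\pm1\}\simeq\Out(L_3(4))\simeq2\times\fS_3$. The non-central involutions are those which are reflections on $D_2(K)$. They form two classes, according as the signs on $D_3(K)$ and $D_7(K)$ are equal or opposite. The field automorphism $2_2$ lies in $M_{23}$ and interchanges two of the three fixed coordinates. So it acts on the fixed part of the Leech lattice as a reflection in a vector of norm $-4$, and its signs are equal. Our elements have $v^2=-12$ or $-28$. They are reflections on $D_2(K)$ with opposite signs, so they belong to the class $2_3$ of the graph automorphism.
\end{proof}

\begin{stm}{Claim (2.7)}
If $p\ne7$, a pair on a supersingular surface whose symplectic part is $G=O_0(K)$ is classical. For $p=2$ there is no such pair.
\end{stm}

\begin{proof}
If $p=2$, then $\tG$ fixes a non-zero element of $D(S)$ by (D). So it is symplectic, contrary to $\tG\ne G$.

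Let $p$ be odd, and let $h$ be a primitive invariant ample class. Since $D_p(B)=D(S)$, the form on $B/pB$ has rank $1$. If $p\mid h^2$, then $h/p$ is therefore a non-zero invariant element of $D(S)$, which is again impossible. So the primitive closure $P$ of $K\oplus\Z h$ has determinant prime to $p$.
\end{proof}

\begin{stm}{Claim (2.8)}
The maximal classical pairs are those of the Main Theorem {\rm(1)}.
\end{stm}

\begin{proof}
By (2.1) and (2.3), the candidates are the reductions of the six pairs for $p\ne2,7$, and of the pair with $\det T=7$ for $p=2$. By (2.1), none is properly contained in a classical pair. In particular, the one for $p=2$ is maximal, since it has finite height.

Suppose that $p$ is odd and a candidate is not maximal. By (2.7), it lies in a pair of (2.5) or (2.6) with $I>1$ and the same degree. So $(p,d)$ is $(3,4)$, $(5,2)$ or $(3,28)$.

The equation of $X_{168}$ modulo $3$, and that of the branch curve of $X'_{168}$ modulo $5$, have the shape $\sum a_{ij}x_ix_j^p$ with $(a_{ij})$ invertible. They are projectively equivalent to the Fermat equations, so these two pairs are not maximal.

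Finally, consider $L_3(4).2_3$ for $p=3$. The graph automorphism normalizes $L_3(2)\simeq G$, and $S^G$ has rank $3$. So by (2.7) this pair contains a classical pair of degree $28$. For any classical pair which it contains, $P^\perp$ contains the vector $v$ of norm $-12$, and $(h+v)/2\in S$. Hence $(v,P^\perp)\subset2\Z$, and $\det P$ is even. Thus the candidate with $T=[4,2,8]$ is not maximal, and the one with $T=[2,1,4]$ is maximal.
\end{proof}

It remains to treat $p=7$ and $\Gamma=G$ or $2\times G$. Then $G$ is normal in $\tG$. The Key Lemma determines the genus of $B$, and each of these genera has one class [Ni, Theorem 1.13.2; in rank $2$, divide the form by $2$ or $14$]. We get
\[
\begin{array}{c|c|c}
\Gamma&\text{(A)}&\text{(B), (C)}\\\hline
2\times G&U(2)&U(14)\\
G&U\oplus\langle-4\rangle&U(7)\oplus\langle-4\rangle
\end{array}
\]

\begin{stm}{Claim (2.9)}
Case {\rm(A)} gives exactly one maximal pair, namely the elliptic surface $y^2=x^3+(t^7-t)x$ with a group $(2\times G).8$ of index $8$.
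\end{stm}

\begin{proof}
The form $st^7-s^7t$ is invariant under $SL_2(7)$, so $G$ acts on this surface (cf. [DKe]). It commutes with the translation by the $2$-torsion section $O'=(0,0)$. The automorphism $(x,y,t)\mapsto(\zeta_8^2x,\zeta_8^3y,-t)$ normalizes $2\times G$ and acts on the $2$-form with order $8$.

Let $F$ be a fibre and $O$ the zero section. The classes $F,O,O'$ span a lattice of determinant $4$, which must be $S^G$, and $F,O+O'$ span $U(2)$. So both $G$ and $2\times G$ are in case (A). By (2.4), these are the only such actions. It suffices to show that the normalizer of $G$ in $\Aut(X)$ has order at most $16|G|$. The pair is then maximal, because the groups in (2.5) and (2.6) have $I<8$.

Let $C=aF+bO+cO'$ be a $G$-stable smooth rational curve other than $O$ and $O'$. It is not contained in a fibre. The sections $O$ and $O'$ meet different components of the fibre of type $III$ at $t=0$. Intersecting $C$ with these components, and with $O$ and $O'$, we get $b,c\ge0$ and $a\ge2b,2c$. Then $C^2=2b(a-b)+2c(a-c)\ge0$, which is absurd.

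So the normalizer permutes $O$ and $O'$, and fixes the positive generator of their complement in $S^G$. Its image in $O(S^G)$ has order at most $2$. The kernel has symplectic part $G$, and its index divides $p+1=8$.
\end{proof}

In cases (B) and (C), put $N=D_7(K)$ and $H=D_7(B)$. In case (B) we have $D(S)=N\oplus H$. In case (C) we have $D(S)=\langle z'\rangle\oplus\langle w'\rangle$, where $z'$ spans $z^\perp\subset N$ and $w'$ spans $w^\perp\subset H$. Let $\rho\in O(N)$ be the reflection in $z'$.

For every anisotropic $w$ there is a vector $z$ with $q(z)=-q(w)$, unique up to $O(N)$. The isometry $(1,\rho)$ interchanges the two periods and commutes, modulo $\Gamma$, with every $(\phi,\psi)$. So in case (C) neither the choice of $z$ nor that of the period affects the isomorphism class of a pair.

\begin{stm}{Claim (2.10)}
For $\Gamma=2\times G$, the maximal pairs in cases {\rm(B)} and {\rm(C)} are the family of the Main Theorem {\rm(4)} and one pair $(X,(2\times G).2)$ of index $2$ and degree $28$.
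\end{stm}

\begin{proof}
Let $e,f$ be the standard basis of $B=U(14)$. Then $O^+(B)$ is generated by the interchange $s$ of $e$ and $f$. Consider the totally isotropic planes in $(N\oplus H)\otimes k$. They form two projective lines, which are interchanged by a reflection of $N$. So their orbits under the finite group $O(N)\times O(B)$ form a projective line.

The planes through $e/7$ or $f/7$ make up one orbit, which we discard. A plane containing no non-zero element of $N\oplus H$ is a period in case (B). Every other plane contains a unique line $\langle z+w\rangle$, and amounts to a period in case (C). By (1.3) and (2.4), the remaining orbits therefore correspond bijectively to the actions $(X,\Gamma)$. Every surface with $\sigma=2$ occurs. Writing $w=(ae+bf)/7$, we see that case (C) accounts for four orbits, given by $a/b\in\F_7^\times$ up to inversion:
\[
\{1\},\qquad\{-1\},\qquad\{2,4\},\qquad\{3,5\}.
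\]

By (1.2)(b), a non-symplectic extension requires case (C), with $s(w')=-w'$. This means $a/b=1$, and the extension is generated by $(s,\rho)$. It exists by (2.2), since $e-f\in7S^*$. Its degree is $(e+f)^2=28$. It is maximal, because the groups in (2.5) with $p=7$ are symplectic.

Suppose that $\Gamma$ lies in a group of (2.5). Then $B\cap7S^*$ contains a class $h$ of norm $56$ or $84$. Up to $s$, we have $h=e+2f$ or $e+3f$. The condition $h/7\perp w$ gives $a/b=3$ or $2$ respectively. Both cases occur, by (1.5) and because $U(2)$ has no primitive vector in $7S^*$. So $\Gamma$ is maximal exactly in case (B) and for $a/b=-1$.
\end{proof}

\begin{stm}{Claim (2.11)}
For $\Gamma=G$, cases {\rm(B)} and {\rm(C)} give exactly one maximal pair. It has group $PGL_2(7)$, index $2$ and invariant lattice $\langle14\rangle\oplus\langle-4\rangle$. The group $(2\times G).2$ of {\rm(2.10)} is $2\times PGL_2(7)$.
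\end{stm}

\begin{proof}
The lattice $B$ is $\Z^3$ with norm $14x_1x_2-4x_3^2$. Vinberg's algorithm [Vi], started at the isotropic vector $(1,0,0)$, gives the vectors
\[
r_1=(0,0,-1),\quad r_2=(-1,1,0),\quad r_3=(1,1,2),\quad r_4=(6,2,7),\quad r_5=(2,0,1),
\]
of norms $-4,-14,-2,-28,-4$. We have $(r_i,r_{i+1})=0$ for $1\le i\le4$, and $(r_5,r_1)=4$. So their mirrors bound a pentagon with four right angles and one cusp, and the norms show that it has no symmetry in $O^+(B)$.

Hence $O^+(B)$ is generated by the reflections $s_i$ in the $r_i$, and each of its finite subgroups is conjugate into some $\langle s_i,s_{i+1}\rangle$. On $H$, the elements $s_1,s_3,s_5$ are trivial, while $s_2$ and $s_4$ are reflections. The lattices $r_i^\perp$ have determinants $-49,-56,-392,-28,-196$.

Let $\tG$ be maximal with symplectic part $G$, and let $g$ generate $\tG/G$. Then $g$ has a non-zero fixed vector in $H$ and none in $D(S)$. So we are in case (C). After conjugation, $g$ acts on $B$ as $s_i$ or $s_is_{i\pm1}$, with $i=2$ or $4$, and $w'=r_i/7$. If it acts as $s_is_{i\pm1}$, then $(s_{i\pm1},1)$ is a symplectic automorphism outside $G$ which fixes the invariant ample class, contrary to (2.4). Hence $g=(s_i,\rho)$. Conversely, by (2.2) and (1.3), each of $i=2,4$ gives a unique pair $(X,G.2)$ of this form.

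Consider the pair $(X,(2\times G).2)$ of (2.10). Its subgroup $G$ is in case (C), by (2.9). The quotient by $G$ has order $4$ and acts faithfully on $S^G$, since an element acting trivially fixes $w'$. It contains a reflection with fixed lattice $U(14)$. So it is conjugate to $\langle s_4,s_5\rangle$, with $s_5$ symplectic. Therefore the pair for $i=4$ is not maximal.

For $i=2$, the invariant lattice $r_2^\perp=\langle14\rangle\oplus\langle-4\rangle$ is anisotropic modulo $3$. So it represents neither $6$ nor $12$, and the pair lies in none of the groups of (2.6). It does not lie in those of (2.5), which are symplectic, nor in that of (2.9), where $G$ is in case (A). It does not lie in that of (2.10), because $\langle s_4,s_5\rangle$ contains no conjugate of $s_2$. Hence it is maximal.

Finally, the homomorphism $\{\pm1\}\times O(N)=O(D(K))\to\Out(G)\simeq\Z/2$ kills $-1$. It also kills $-1_N$, which is a square. So it factors through $O(N)$. For $i=2,4$ we may take $w=(1,1,0)/7$ and $w=(4,1,0)/7$, with $q(w)=2/7$ and $8/7$. Orthogonal vectors in $N$ have norms in the same square class. Hence in both cases $\rho$ is the reflection in a vector of norm $-2/7$.

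The complex pair with $H^2(X,\Z)^G=[2,1,4]\oplus\langle28\rangle$ and $T=[2,1,4]$ has the same coinvariant lattice $K$, by (1.4). Its non-symplectic elements also act on $N$ as the reflection in a vector of norm $-2/7$, and its group is $PGL_2(7)$. So $\rho$ gives the outer automorphism of $G$. Thus both groups $G.2$ are $PGL_2(7)$, and $(2\times G).2=2\times PGL_2(7)$.
\end{proof}

A maximal pair of finite height is classical by (2.1). For a supersingular one, the Key Lemma leaves the cases treated in (2.5)--(2.7) and (2.9)--(2.11). The maximal classical pairs are listed in (2.8). This proves the Main Theorem.

The Corollary follows by embedding $\tG$ into a maximal finite group. Every divisor of the index of a maximal pair is the index of a subgroup containing its symplectic part. For (3), note that each $p\le11$ has a pair in which $G$ is not normal, and that part (2) of the Main Theorem is empty exactly when $3$, $5$ and $7$ are squares modulo $p$. \qed

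\para{Remark (2.12)} For $p=7$, the pair with group $\fS_7$ is the complete intersection $\sum x_i^2=\sum x_i^3=0$ in the projective space $\PP^4$ of $\{x\in k^7:\sum x_i=0\}/k(1,\dots,1)$. It is smooth: at a singular point the $x_i$ would take at most two values, and $\sum x_i=0$ would then force them all to be equal. For $p=3$, the vectors $v/3$ belonging to $L_3(4).2_3$ and $\fS_7$ have norms $-4/3$ and $-2/3$. These are the norms of the two kinds of walls, other than the lines, used by Kondo and Shimada [KS] to generate the automorphism group of the Fermat quartic.

\end{document}
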